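# EFT strings and the Kaluza–Klein spectrum of Calabi–Yau compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Integer Scaling Conjecture states that light towers obey $m^2\sim\mathcal T^w$, with integer $w\le3$, along the flow of an EFT string of tension $\mathcal T$. Its extension to subleading towers rests on examples with estimated Kaluza–Klein masses, or on other Swampland conjectures. We prove it for the spectrum of Kaluza–Klein gravitons on an arbitrary Calabi–Yau threefold, in the unwarped two-derivative approximation. The proof covers leading and subleading towers along heterotic flows with any combination of dilaton, Kähler and complex structure charges. It also covers Kähler flows in F-theory. Our main tool is a Weyl law for Ricci-flat Kähler metrics that stays uniform, up to logarithms, when the manifold collapses at several different rates. In the Kähler sector, every squared Kaluza–Klein scale equals a product of two EFT string tensions up to a bounded factor. An irrational direction with $w=1/2$ shows that charge quantization is indispensable.

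## 1 Introduction

According to the Distance Conjecture [1], every infinite distance limit in quantum gravity comes with a light tower of states. The Emergent String Conjecture [2] identifies this tower with Kaluza–Klein (KK) modes or string excitations. In 4d $\mathcal N=1$ theories such limits are reached near the core of certain BPS strings, called EFT strings. Lanza, Marchesano, Martucci and Valenzuela [3] observed that along the corresponding flows
$$m_*^2\sim\mathcal T_{\mathbf e}^{\,w},\qquad w\in\{1,2,3\},\tag{1.1}$$
where $m_*$ is the scale of the lightest tower and $\mathcal T_{\mathbf e}$ is the string tension. We use 4d Planck units throughout.

Grieco, Ruiz and Valenzuela [4] found in many examples that the subleading towers generating the tower convex hull also have integer weights. The towers then lie on a lattice generated by EFT strings. This property has since been taken as an input to reconstruct towers from the Kähler potential [5]. Etheredge, Herráez, Lüst and Melotti [6] derived (1.1), and a subleading version allowing half-integers. They assume the brane taxonomy rules, at most eleven dimensions, and an integer degree for $e^{-K}$ along the flow.

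The top-down checks [3,4,7] estimate KK masses from volumes of cycles. These estimates need justification. In the limits of interest the internal metric collapses, its curvature is unbounded, and it is not known explicitly. The usual Weyl law concerns a fixed metric at arbitrarily high energy. It neither locates the subleading towers nor excludes further towers, with fractional weights, localized near singular fibers.

The mathematical results available concern mainly the largest length scale. Diameter bounds are known for degenerating Kähler classes [8] and for polarized complex structure degenerations [9]; see [10] for the lowest eigenvalues in the latter case. The eigenvalue bounds of [11,12] do not resolve a hierarchy of scales.

In this paper we determine the whole hierarchy, and deduce integer scaling for KK gravitons without assuming any Swampland conjecture. There is no restriction on the Hodge numbers or on the singular fibers. We also treat flows along which the Kähler class and the complex structure degenerate together, which are not considered in [4].

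Several ingredients are borrowed. The diameter argument adapts [13,8,9]. The integration by parts in Lemma 3 is of Chern–Levine–Nirenberg type, and related estimates were applied to distance functions in [14]. The new step is to show that each geodesic ball carries a definite share of one mixed intersection number, and to match the resulting count with test functions.

Section 2 reviews EFT strings and states the results. Section 3 proves the uniform Weyl law at fixed complex structure. Sections 4 and 5 treat heterotic and F-theory compactifications, and Section 6 concludes. Degenerating complex structures are handled in Appendix A.

## 2 EFT strings, towers and summary of results

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the varying moduli and of the energy. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

### 2.1 Review of EFT string flows

An EFT string with quantized charges $\mathbf e$ drives the saxions along $\mathbf s=\mathbf s_0+\sigma\mathbf e$ with $\sigma\to\infty$. Its tension is [3]
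$$\mathcal T_{\mathbf e}=-\tfrac12e^i\partial_iK,$$
and $\mathcal T_{\mathbf e}\asymp\sigma^{-1}$ along its own flow. A tower therefore has scaling weight $w$ if $m^2\asymp\sigma^{-w}$.

Set $\vec\zeta=-\vec\nabla\log m$ for a tower and $\vec\zeta_{\mathcal T}=-\vec\nabla\log\mathcal T^{1/2}$ for a string. The lattice property of [4] then says that $m^2$ is a monomial in EFT string tensions.

### 2.2 Towers from the spectrum

Let $X$ be a smooth projective $n$-fold with trivial canonical bundle and holomorphic volume form $\Omega$. Let $\omega$ be the Ricci-flat Kähler metric in a class $J$. The probability measure $\mu=\omega^n/J^n$ is proportional to $\Omega\wedge\bar\Omega$, so it does not depend on $J$.

Squared masses of KK gravitons are proportional to the eigenvalues $0=\lambda_0<\lambda_1\le\dots$ of the scalar Laplacian. Define
$$N(\lambda)=\#\{k:\lambda_k\le\lambda\}.$$
A KK tower of radius $R$ that decompactifies $p$ dimensions contributes a factor $(1+\lambda R^2)^{p/2}$ to $N(\lambda)$. We use this to define the towers. Along a flow they are the kinks of the limit of $\log N/\log\sigma$, viewed as a function of $\log\lambda/\log\sigma$. Powers of $\log\sigma$ in $N$ cannot move or create a kink.

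### 2.3 Summary of new results

A line bundle is *semi-ample* if some multiple of it has no base points. Fix finitely many semi-ample line bundles $L_a$ with ample sum $A$, and let
$$J=\sum_av^aL_a,\qquad v^a>0.\tag{2.1}$$
In each growth sector, label them so that $v^1\ge v^2\ge\dots$. Let $\nu_a$ be the largest $k$ with $(L_1+\dots+L_a)^k\cdot A^{n-k}>0$. This is the dimension of the base of the fibration defined by $L_1+\dots+L_a$. For $j=1,\dots,n$ define
$$i(j)=\min\{a:\nu_a\ge j\},\qquad D_j=L_1+\dots+L_{i(j)},\qquad t_j=v^{i(j)}.\tag{2.2}$$
Note that $t_1\ge\dots\ge t_n$.

**Theorem 1 (uniform Weyl law).** *Let $M(\lambda)=\prod_{j=1}^n(1+\lambda t_j)$. For all $\lambda>0$ and all $J$ of the form (2.1),*
$$\boxed{\,M(\lambda)\ \lesssim\ N(\lambda)\ \lesssim\ M(\lambda)\,\log^n\!\big(2M(\lambda)\big)\,}\tag{2.3}$$
*with constants depending only on $X$ and the $L_a$. For each fixed $k\ge1$, $\lambda_k\asymp1/t_1$.*

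Next let the complex structure degenerate too. Take a smooth projective family $X_q$ of Calabi–Yau $n$-folds over a punctured algebraic curve. Here $q$ is a coordinate at the puncture and $|q|=e^{-2\pi\sigma}$. Put $J=J_0+\sigma e$, where $J_0$ is a positive combination of relatively ample line bundles and $e$ is a relatively semi-ample line bundle, possibly trivial. Define integers $d$ and $d_{\rm cs}$ by
$$J^n\asymp\sigma^d,\qquad \Big|\int_{X_q}\Omega\wedge\bar\Omega\,\Big|\asymp|q|^{2\beta}\sigma^{d_{\rm cs}},$$
where $\beta$ depends on the normalization of $\Omega$.

**Theorem 2 (simultaneous degenerations).** *There is an integer $0\le d_{\rm mix}\le\min(d,d_{\rm cs})$ with the following property. Let $n_2=d_{\rm mix}$, $n_1=2d+d_{\rm cs}-3d_{\rm mix}$ and*
$$M(\lambda)=(1+\lambda\sigma^2)^{n_2/2}(1+\lambda\sigma)^{n_1/2}.\tag{2.4}$$
*Then $M(\lambda)\lesssim N(\lambda)\lesssim M(\lambda)(\log\sigma)^C$ for large $\sigma$ and all $0<\lambda\le1$. For each fixed $k\ge1$,*
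$$\lambda_k\asymp\begin{cases}\sigma^{-2}&n_2>0,\\ \sigma^{-1}&n_2=0<n_1,\\ 1&n_2=n_1=0.\end{cases}$$

The physical consequences are the following.

**Theorem 3 (integer scaling of KK gravitons).**

1. *Fix the complex structure of a heterotic Calabi–Yau threefold, or of a smooth elliptic fourfold in F-theory. On any cone (2.1) of Kähler classes of the threefold or the base, each squared KK scale is a product of two EFT string tensions, up to a uniformly bounded factor.*
2. *Along any heterotic EFT string flow with dilaton, Kähler and complex structure charges, every KK tower below the string scale has integer weight $w\le3$. The lightest KK tower has $w\in\{1,2,3\}$.*
3. *Along any F-theory Kähler flow that eventually stays in a cone (2.1) of the base, the three KK scales have weights $(1,1,0)$, $(2,1,1)$ or $(2,2,2)$.*

These statements concern the two-derivative theory with warping neglected, as in [4]. They do not decide whether a given limit survives quantum corrections [15].

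## 3 The spectrum at fixed complex structure

We use two consequences of nonnegative Ricci curvature in real dimension $2n$.

- **Bishop–Gromov comparison.** The ratio $\mu(B(x,r))/r^{2n}$ is nonincreasing in $r$.
- **Buser's inequality** [16]. On any ball $B$ of radius $r$ one has $\int_B|u-u_B|^2d\mu\le C_nr^2\int_B|\nabla u|^2d\mu$, where $u_B$ is the mean of $u$ on $B$.

Take a maximal $4r$-separated set $x_1,\dots,x_P$. The balls $B(x_a,2r)$ are disjoint. The balls $B(x_a,4r)$ cover $X$ with overlap bounded in terms of $n$. By Buser's inequality, a function with zero mean on every covering ball has Rayleigh quotient $\gtrsim r^{-2}$. The min–max principle gives
$$N(c_nr^{-2})\le P.\tag{3.1}$$
Taking $B=X$ in Buser's inequality also gives $\lambda_1\gtrsim(\operatorname{diam}X)^{-2}$.

### 3.1 Intersection numbers and frames

Let $g$ be a nonconstant ratio of two sections of a nef line bundle $H$. On a resolution, $g$ becomes a morphism to $\mathbb P^1$. Its fiber class $F$ is nef, $F^2=0$, and $H-F$ is effective. So replacing $H$ by $F$ cannot increase an intersection number of nef classes.

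**Lemma 1.** *In the notation (2.2),*
$$J^k\cdot A^{n-k}\asymp t_1\cdots t_k,\qquad J^{n-1}\cdot D_j\asymp\frac{J^n}{t_j},\qquad J\cdot\prod_{k\ne j}D_k\asymp t_j.\tag{3.2}$$

*Proof.* The fibration defined by $D_j$ has a base of dimension at least $j$. We can therefore choose successively algebraically independent functions $g_1,\dots,g_n$, with $g_j$ a ratio of sections of a multiple of $D_j$. They define a generically finite map to $(\mathbb P^1)^n$, so $D_1\cdots D_n>0$. The classes $J-t_jD_j$ and $A-D_j$ are nef. Hence $J^k\cdot A^{n-k}\gtrsim t_1\cdots t_k$.

Conversely, take a nonzero term $L_{a_1}\cdots L_{a_k}\cdot A^{n-k}$ with $a_1\le\dots\le a_k$. Since each $A-L_a$ is nef, $L_{a_1}\cdots L_{a_j}\cdot A^{n-j}>0$ for $j\le k$. Thus $\nu_{a_j}\ge j$, and so $v^{a_j}\le t_j$. This proves the first relation.

Both $J^{n-1}\cdot t_jD_j$ and $J\cdot\prod_{k\ne j}t_kD_k$ lie between $\prod_kt_kD_k$ and $J^n$, which gives the other two. There are finitely many orderings of the $v^a$, so the constants are uniform. ∎

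The following notion lets us treat Theorems 1 and 2 together. A **frame** consists of numbers $t_j>0$, $\ell_j\ge1$ and functions $g_1,\dots,g_n$. Each $g_j$ is a nonconstant ratio of sections of a nef line bundle $H_j$, and we require
$$CJ-t_jH_j\ \text{nef},\qquad J^n\le C\,t_1\cdots t_n.$$
For every $I\subset\{1,\dots,n\}$, the fiber classes then satisfy
$$J^{n-1}\cdot F_j\lesssim\frac{J^n}{t_j},\qquad J^{|I|}\cdot\prod_{k\notin I}F_k\lesssim\prod_{j\in I}t_j.\tag{3.3}$$

Put $\xi_j=\log g_j\in\mathbb C/2\pi i\mathbb Z$. Assign squared radii $t_j\ell_j$ and $t_j/\ell_j$ to its real and imaginary parts. Call these $2n$ radii $R_\alpha$, and set
$$M(\lambda)=\prod_{\alpha=1}^{2n}(1+\lambda R_\alpha^2)^{1/2}.\tag{3.4}$$

A frame is **full** if there is an open set $U\subset X$ such that:

- $\xi$ maps $U$ biholomorphically onto a product of rectangles with real sides $c\ell_j$ and imaginary sides $c$, for a fixed $c\le1$;
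- on $U$, the measure $\mu$ is comparable to Lebesgue measure in $\xi$ divided by $\prod_j\ell_j$.

In particular $\mu(U)\asymp1$.

The functions in the proof of Lemma 1 form a full frame with $\ell_j=1$. Indeed, we may take for $U$ a fixed small neighborhood of a general point, since $\mu$ does not depend on $J$. In this case (3.4) is the function $M$ of Theorem 1.

### 3.2 Existence of the towers

**Lemma 2.** *For a full frame with $R=\max_\alpha R_\alpha$, one has $N(\lambda)\gtrsim M(\lambda)$ and $\operatorname{diam}X\asymp R$. For each fixed $k\ge1$, $\lambda_k\asymp R^{-2}$.*

*Proof.* Let $I_j$ be the real side of the $j$-th rectangle. Integrate $i\,d\xi_j\wedge d\bar\xi_j\wedge\omega^{n-1}$ first over the fibers of $g_j$. Likewise, integrate $\omega\wedge\prod_{k\ne j}i\,d\xi_k\wedge d\bar\xi_k$ first over the curves on which the $g_k$ with $k\ne j$ are constant. By (3.3),
$$\int_{\{\operatorname{Re}\xi_j\in I_j\}}|d\xi_j|^2\,d\mu\lesssim\frac{\ell_j}{t_j},\qquad\int_U\Big|\frac{\partial}{\partial\xi_j}\Big|^2d\mu\lesssim\frac{t_j}{\ell_j}.\tag{3.5}$$
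The first integral runs over all points of $X$ with $\operatorname{Re}\xi_j\in I_j$.

*Counting.* Divide side $\alpha$ of the product of rectangles into $\lceil\sqrt\lambda R_\alpha\rceil$ equal intervals. This produces $Q\asymp M(\lambda)$ boxes. For each box, let $u$ be the product of the tent functions of its intervals, omitting the directions that were not divided.

An imaginary side is divided only if the corresponding real side is. So $u$ is the pullback of a Lipschitz function on $(\mathbb P^1)^n$. It is bounded and has finite energy outside an analytic subset, hence lies in $W^{1,2}(X)$.

These $Q$ functions are nonzero on disjoint sets. Fullness gives $\int u^2d\mu\gtrsim1/Q$. Their derivatives with respect to $\xi_j$ are $\lesssim(\lambda t_j/\ell_j)^{1/2}$. By (3.5), the sum of all their energies is $\lesssim\lambda$. At least half of them therefore have Rayleigh quotient at most $C\lambda$, and $N(C\lambda)\ge Q/2$. Since $M(\lambda/C)\asymp M(\lambda)$, we get $N\gtrsim M$. In particular $\lambda_k\lesssim R^{-2}$ for fixed $k$.

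*Diameter.* Rescale $U$ to a unit cube with coordinates $y_\alpha$. Then (3.5) gives
$$\int_{[0,1]^{2n}}|\partial/\partial y_\alpha|^2\,dy\lesssim R_\alpha^2.\tag{3.6}$$
Join two points of the cube by changing one coordinate at a time. By (3.6), the mean distance between two points is $\lesssim R$. So some ball $B(x,\rho)$ with $\rho\asymp R$ has measure $\gtrsim1$.

If a point $z$ is at distance $D>\rho$ from $x$, this ball lies in the shell of radii $D\pm\rho$ about $z$. By Bishop–Gromov, the shell has measure at most
$$1-\Big(\frac{D-\rho}{D+\rho}\Big)^{2n}\le\frac{4n\rho}{D}.$$
Hence $\operatorname{diam}X\lesssim R$. The remaining claims follow from $(\operatorname{diam}X)^{-2}\lesssim\lambda_1\le\lambda_k\lesssim R^{-2}$. ∎

### 3.3 Absence of further towers

The upper bound must control every ball, including those near singular fibers. We use the following standard facts about a fixed compact Kähler $n$-fold $(Z,\theta_0)$ [17]. The capacity of a Borel set $O$ is
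$$\operatorname{Cap}(O)=\sup\Big\{\int_O(\theta_0+i\partial\bar\partial\varphi)^n:\ \varphi\text{ is }\theta_0\text{-plurisubharmonic},\ 0\le\varphi\le1\Big\}.$$
It satisfies $\operatorname{vol}(O)\le C\exp(-c\operatorname{Cap}(O)^{-1/n})$. Each such $\varphi$ is a decreasing limit of smooth $\theta_0$-plurisubharmonic functions, and their Monge–Ampère measures converge weakly.

**Lemma 3.** *Let $h:\tilde X\to Z$ be a holomorphic map from a compact complex $n$-fold. Let $\theta\ge h^*\theta_0$ and $\eta\ge0$ be smooth closed $(1,1)$-forms on $\tilde X$. Let $u:\tilde X\to[0,1]$ be Lipschitz with $i\partial u\wedge\bar\partial u\le\eta$. If $h(\{u=1\})$ contains an open set $O$ of volume at least $\delta\in(0,\frac12]$, then*
$$\int_{\{u>0\}}(\theta+\eta)^n\ge c(Z,\theta_0)\,|\log\delta|^{-n}.\tag{3.7}$$

*Proof.* Since $O$ is open, the facts above give a smooth $\theta_0$-plurisubharmonic $\varphi$ with $0\le\varphi\le2$ and $\int_O(\theta_0+i\partial\bar\partial\varphi)^n\gtrsim|\log\delta|^{-n}$. Set $\psi=\varphi\circ h$ and $\theta_\psi=\theta+i\partial\bar\partial\psi$. Then $\theta_\psi\ge h^*(\theta_0+i\partial\bar\partial\varphi)\ge0$. Define
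$$\mathcal I_k=\int_{\{u>0\}}u^{2k}\,\theta_\psi^k\wedge(\theta+\eta)^{n-k}.$$
By change of variables, $\mathcal I_n\gtrsim|\log\delta|^{-n}$.

Let $S$ be a product of $n-1$ closed semipositive $(1,1)$-forms, and let $v$ be a real Lipschitz function. Integrating $v^2\,i\partial\bar\partial e^\psi\wedge S$ by parts gives
$$\int v^2e^\psi\big(\theta_\psi-\theta+i\partial\psi\wedge\bar\partial\psi\big)\wedge S=-2\operatorname{Re}\int v\,e^\psi\,i\partial v\wedge\bar\partial\psi\wedge S.$$
By Cauchy–Schwarz, the right side is at most $\int e^\psi(v^2\,i\partial\psi\wedge\bar\partial\psi+i\partial v\wedge\bar\partial v)\wedge S$. Therefore
$$\int v^2\,\theta_\psi\wedge S\le e^2\int\big(v^2\theta+i\partial v\wedge\bar\partial v\big)\wedge S.$$
Choose $v=u^k$ and $S=\theta_\psi^{k-1}\wedge(\theta+\eta)^{n-k}$. This gives $\mathcal I_k\le e^2k^2\,\mathcal I_{k-1}$. Hence $\mathcal I_n\lesssim\mathcal I_0$, which is (3.7). ∎

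*Proof of Theorem 1.* By Lemma 2, only the upper bound in (2.3) remains. Take the points $x_a$ used in (3.1). Since $X$ is connected, $\operatorname{diam}X\le8rP$. Bishop–Gromov then gives $\mu(B(x_a,r))\ge(8P)^{-2n}$.

Apply Lemma 3 with $Z=\tilde X=X$, a fixed Kähler form $\theta=\theta_0$ in the class $A$, the form $\eta=\omega/r^2$, and
$$u_a=\max\big\{0,\min\{1,\,2-\operatorname{dist}(x_a,\cdot)/r\}\big\}.\tag{3.8}$$
The fixed measure $\mu$ is comparable to $\theta_0^n$, and the sets $\{u_a>0\}$ are disjoint. Summing over $a$ and using Lemma 1,
$$\frac{P}{\log^n(2P)}\lesssim\Big(A+\frac J{r^2}\Big)^n\asymp M(r^{-2}).$$
Thus $P\lesssim M\log^n(2M)$, and (3.1) completes the proof. ∎

## 4 Heterotic compactifications

Let $X$ be a Calabi–Yau threefold with $h^{2,0}=0$. Measure $J$ in string units and let $s^0$ be the universal saxion. The KK graviton masses and the tensions of the fundamental string and of an NS5-brane on a nef effective divisor $D$ are [3,4]
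$$m^2\propto\frac{\lambda_k}{s^0},\qquad\mathcal T_0=\frac1{2s^0},\qquad\mathcal T_D=\frac{3\,J^2\cdot D}{2\,J^3}.\tag{4.1}$$
These formulas hold for both gauge groups, and for Type I in the S-dual variables.

### 4.1 The lattice of towers

Theorem 1 gives three KK scales $m_j^2\asymp1/(s^0t_j)$, each decompactifying two dimensions. Lemma 1 gives $\mathcal T_j:=\mathcal T_{D_j}\asymp1/t_j$. Therefore
$$\boxed{\,m_j^2\asymp\mathcal T_0\,\mathcal T_j,\qquad j=1,2,3\,}\tag{4.2}$$
uniformly on the cone (2.1), including the interfaces between growth sectors. A tower scale is defined only up to a bounded factor. Choosing the representative (4.2) gives $\vec\zeta_j=\vec\zeta_{\mathcal T_0}+\vec\zeta_{\mathcal T_j}$. This proves the heterotic case of Theorem 3(1).

Every EFT string flow $J=J_0+\sigma e$ lies in a cone of the form (2.1), even if the Kähler cone is not polyhedral. Indeed, $J_0$ is a positive combination of ample line bundles. The nef effective divisor $e$ is semi-ample by log abundance for threefolds [18], applied to the pair $(X,\epsilon e)$ with $\epsilon$ small. Along the flow, $t_j\asymp\sigma$ for $j\le d$ and $t_j\asymp1$ otherwise.

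Lemma 1 also extends the other generators of the convex hull to arbitrary $X$. For these we take the mass formulas of [4] as given, and make no claim about the population of the towers.

| Tower | $m^2$ from [4] | In terms of tensions |
|---|---|---|
| Heterotic oscillators | $1/s^0$ | $\mathcal T_0$ |
| NS5-brane on $D_1$ | $J^2\cdot D_1/J^3$ | $\mathcal T_1$ |
| M-theory interval | $1/J^3$ | $\mathcal T_1\mathcal T_2\mathcal T_3$ |
| Interval–M2 bound state | $J\cdot D_1\cdot D_2/J^3$ | $\mathcal T_1\mathcal T_2$ |

The last row is relevant for $t_3\ll t_2$, when $D_1\cdot D_2$ is a multiple of a genus-one fiber. Every entry is a product of at most three tensions. Each tension scales as $1$ or $\sigma^{-1}$, so the weights are integers no larger than 3.

### 4.2 Flows with complex structure charges

We take the complex structure chiral fields to be logarithms of algebraic local coordinates near a normal crossing boundary of moduli space. Up to constants, they differ from flat coordinates by instanton terms, which the definition of the flow neglects. A string flow then sweeps out an algebraic curve with $|q|=e^{-2\pi\sigma}$. After a finite base change that makes the divisor classes single-valued, we are in the setting of Theorem 2.

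Write $s^0\asymp\sigma^{\epsilon_0}$ with $\epsilon_0\in\{0,1\}$. The string scale corresponds to $\lambda\asymp1$. By (2.4) and (4.1), there are at most two KK towers below it:
$$\begin{aligned}w&=\epsilon_0+2,&&\text{decompactifying }d_{\rm mix}\text{ dimensions},\\ w&=\epsilon_0+1,&&\text{decompactifying }2d+d_{\rm cs}-3d_{\rm mix}\text{ dimensions}.\end{aligned}\tag{4.3}$$
If both are absent, then $d=d_{\rm cs}=0$. Since $e^{-K}\asymp\sigma^{\epsilon_0+d+d_{\rm cs}}$ must grow along an EFT string flow, this forces $\epsilon_0=1$. The lightest KK modes then sit at the string scale and have $w=1$. This proves Theorem 3(2).

In particular, a KK tower of $X$ has $w=3$ exactly when the dilaton flows and $d_{\rm mix}>0$. The value $w=4$, which the bounds of [4] leave open, does not occur, although $\epsilon_0+d+d_{\rm cs}$ can reach 7.

### 4.3 The role of charge quantization

Let $S$ be a generic Enriques surface with K3 cover $\tilde S$, and let $X=(\tilde S\times\mathbb T^2)/\mathbb Z_2$. The ample cone of $S$ is its whole positive cone, and $\operatorname{Aut}S$ has finite index in the isometry group of the intersection lattice [19]. So some automorphism $\phi$ satisfies $\phi^*e_\pm=\gamma^{\pm1}e_\pm$, where $\gamma>1$ and $e_\pm$ are irrational nef null classes. It induces an automorphism of $X$.

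Let $f$ be the fiber class of $X\to\mathbb T^2/\mathbb Z_2$. At fixed $s^0$, consider the path
$$J=(1+\sigma)e_++e_-+f.$$
Here $J^3\asymp\sigma$, so the formal tension $\mathcal T_{e_+}$ scales as $\sigma^{-1}$.

Pull back by $\phi^{-k}$ with $\gamma^{2k}\asymp\sigma$, which leaves the spectrum unchanged. The class becomes $\sigma^{1/2}J_S+f$, with $J_S$ in a fixed compact subset of the ample cone of $S$. Theorem 1 applies with $(t_1,t_2,t_3)\asymp(\sigma^{1/2},\sigma^{1/2},1)$. The lightest KK tower therefore has
$$w=\tfrac12.$$

A rational null direction gives $w=1$ instead. The two kinds of path are related by the $O(1,9;\mathbb R)$ symmetry of the Kähler potential. So $K$ alone does not fix the KK weights; the charge lattice is needed too.

## 5 F-theory compactifications

Let $\pi:Y\to B$ be a smooth projective elliptic Calabi–Yau fourfold. Let $J$ lie in a cone (2.1) of the threefold $B$, measured in 10d Planck units. The F-theory background is the limit $\epsilon\to0$ of the Ricci-flat metrics in the classes $\pi^*J+\epsilon A_Y$, with $A_Y$ ample. This includes the backreaction of the 7-branes.

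For small $\epsilon$, the scales (2.2) on $Y$ are $(t_1,t_2,t_3,\epsilon)$, where the $t_j$ are computed on $B$. The constants in Theorem 1 do not depend on $\epsilon$. The limit therefore has three KK scales,
$$m_j^2\asymp\frac1{J^3\,t_j}.$$

EFT strings are D3-branes on movable curves $C$, with $\mathcal T_C\propto J\cdot C/J^3$ [3]. For $\{j,k,l\}=\{1,2,3\}$, the class $C_j=D_k\cdot D_l$ is movable. Lemma 1 gives $\mathcal T_{C_j}\asymp t_j/J^3$ and $J^3\asymp t_1t_2t_3$. Hence
$$\boxed{\,m_j^2\asymp\mathcal T_{C_k}\,\mathcal T_{C_l}\,}\tag{5.1}$$
which completes Theorem 3(1).

The saxions are $\mathbf s=\frac12J^2$, so a flow $\mathbf s=\mathbf s_0+\sigma\mathbf e$ is nonlinear in $J$. We do not need to solve for $J(\sigma)$. By Lemma 1, the quantities $S_j=\mathbf s\cdot D_j$ obey
$$S_j\asymp\frac{J^3}{t_j}\asymp\frac{J^3\,(J^{j-1}\cdot A^{4-j})}{J^j\cdot A^{3-j}},\qquad m_j^2\asymp\frac1{S_kS_l}.\tag{5.2}$$

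In each of the finitely many growth sectors, $S_j$ is a positive affine function of $\sigma$ with slope $\mathbf e\cdot D_j\ge0$. So at every large $\sigma$ it is comparable either to $1$ or to $\sigma$. The ratio of intersection numbers in (5.2) is continuous in $\sigma$. The same alternative must therefore hold for all large $\sigma$.

We have $S_1\lesssim S_2\lesssim S_3$, and $S_3\asymp J^2\cdot A$ grows. According to whether one, two or three of the $S_j$ grow,
$$(w_1,w_2,w_3)=(1,1,0),\quad(2,1,1),\quad(2,2,2).$$
This proves Theorem 3(3). It needs no primitivity condition on $\mathbf e$ of the kind used in [7]. It also shows that $e^{-K}\asymp S_1S_2S_3$ has integer degree along these flows, which is an assumption in [6].

## 6 Conclusions

We have proved integer scaling for the leading and subleading KK graviton towers of Calabi–Yau compactifications. In the Kähler sector, the lattice structure of [4] becomes the uniform relations (4.2) and (5.1).

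The proof also explains where integrality comes from. Quantized charges give holomorphic fibrations, and their meromorphic functions produce the light modes. The capacity estimate shows that singular regions produce no further towers.

The conjecture in full generality remains open. Our results do not cover warped backgrounds, general $G_2$ manifolds, or complex structure flows in Type II orientifolds and F-theory. We also do not know whether the logarithm in (2.3) can be removed.

## A Degenerating complex structures

This appendix proves Theorem 2.

### A.1 Counting balls in a frame

**Lemma 4.** *Take any frame, and intervals $I_j$ of length $\ell_j$. Suppose that the balls $B(x_a,2r)$, $a=1,\dots,P$, are disjoint. Suppose that each $\xi(B(x_a,r))$ contains an open subset of $\prod_j\{\operatorname{Re}\xi_j\in I_j\}$ of Lebesgue measure at least $\delta\prod_j\ell_j$, with $\delta\le\frac12$. Then $P\lesssim M(r^{-2})\,|\log\delta|^n$.*

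*Proof.* Put
$$\lambda=r^{-2},\qquad\rho_j=\min\Big\{\ell_j,\sqrt{\ell_j/(\lambda t_j)}\Big\},\qquad\kappa_j=\lceil\rho_j\rceil.$$
Cover the cylinder $\{\operatorname{Re}\xi_j\in I_j\}$ by cells. Use annuli of length $\rho_j$ if $\rho_j\ge1$, and squares of side $\rho_j$ otherwise. Their number is $Q_j\asymp(\ell_j/\rho_j)\max\{1,1/\rho_j\}$. It follows that
$$\prod_jQ_j\asymp M(\lambda),\qquad\lambda t_j\kappa_j\lesssim Q_j.\tag{A.1}$$

Adjoin the roots $h_j=g_j^{1/\kappa_j}$ and resolve. This gives a smooth, possibly disconnected $\tilde X\to X$ of degree $\prod_j\kappa_j$. On it each $h_j$ is a morphism to $\mathbb P^1$ with fiber class $F_j/\kappa_j$.

For a cell with center $\xi_*$, define the coordinate
$$z=h_je^{-\xi_*/\kappa_j}\quad\text{(annulus)},\qquad z=(g_je^{-\xi_*}-1)/\rho_j\quad\text{(square)}.$$
In both cases, a subset of the cell of relative measure $\delta$ corresponds to a set of Fubini–Study area $\asymp\delta$ in the $z$-sphere. The same holds for products of cells.

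Let $\theta$ be the sum of $z^*\omega_{\rm FS}$ over all $j$ and all cells. Its class is $\sum_jQ_jF_j/\kappa_j$.

The image of each ball has relative measure $\gtrsim\delta$ in some product of cells. Apply Lemma 3 to the corresponding map $(z_1,\dots,z_n):\tilde X\to(\mathbb P^1)^n$, with the pullbacks of $\lambda\omega$ and of (3.8). Sum over the balls and use $F_j^2=0$, (3.3) and (A.1):
$$\frac P{|\log\delta|^n}\lesssim\int_{\tilde X}(\theta+\lambda\omega)^n\lesssim\sum_I\prod_{k\notin I}Q_k\prod_{j\in I}\lambda t_j\kappa_j\lesssim M(\lambda).\qquad∎$$

### A.2 Frames from a toroidal model

Let $f:\mathcal X\to\mathcal Y$ be a projective compactification of the family of fibrations defined by $e$. The fibers of $\mathcal Y$ over the curve have dimension $d$.

By weak toroidalization [20, Theorem 1.1], we may modify both spaces birationally so that the following hold.

- Both are smooth, with simple normal crossing boundaries $\bigcup E_i$ and $\bigcup E'_a$.
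- The boundary of $\mathcal X$ contains the central fiber, the preimage of $\bigcup E_a'$, and the zeros and poles of $\Omega\wedge d\log q$. Its complement is an open subset of the original family.
- The map $f$ is locally monomial. In particular, pullback is injective on logarithmic cotangent spaces at every point.

We work near the central fiber. Put
$$b_i=\operatorname{ord}_{E_i}q,\qquad a_i=1+\operatorname{ord}_{E_i}(\Omega\wedge d\log q)-\beta b_i,$$
with $\beta$ chosen so that the minimum of $a_i$ over components of the central fiber is zero. Horizontal components have $a_i\ge1$, because $\Omega$ is holomorphic on the fibers.

Call $E_i$ *essential* if $a_i=0$. For a point $p$ of the central fiber, let $I(p)$ be the set of essential components through $p$. Let $x_i$ be local equations of all the $E_i$ through $p$. Integration in polar coordinates gives the standard asymptotics [21]
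$$d_{\rm cs}=\max_p|I(p)|-1,\qquad\mu\asymp\sigma^{-d_{\rm cs}}\prod_i|x_i|^{2a_i}\;\mathrm{vol}_{\log}\quad\text{near }p.\tag{A.2}$$
Here $\mathrm{vol}_{\log}$ is the volume form defined by a local basis of relative logarithmic one-forms.

Two consequences of (A.2) will be used. If $I(p)$ is empty, a neighborhood of $p$ has exponentially small measure. Otherwise, the part of a neighborhood where some non-essential $|x_i|\le\sigma^{-N_0}$ has measure $O(\sigma^{-cN_0})$.

The strata cut out by essential components form the essential skeleton, which has pure dimension [22]. Thus every nonempty $I(p)$ is contained in some $I(p')$ with $d_{\rm cs}+1$ elements. We call such a point $p'$ *maximal*.

**Construction of a frame at $p$.** Assume $I(p)\ne\emptyset$. Let $G$ be the group of rational functions that near $p$ are a unit times a monomial in the $x_i$. Let $G_Y\subset G$ consist of those pulled back from $\mathcal Y$.

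Let $T$ be the logarithmic cotangent space at $p$ modulo $d\log q$. It has dimension $n$ and is spanned by $d\log G$. By the injectivity above, $d\log G_Y$ spans a subspace $T_Y$ of dimension $d$. The residue map
$$\operatorname{res}:T\to\mathbb C^{I(p)}/\mathbb C\,(b_i),\qquad d\log g\mapsto(\operatorname{ord}_{E_i}g)_{i\in I(p)},$$
is surjective. Define $d_{\rm mix}(p)=\dim\operatorname{res}(T_Y)$.

Orders of vanishing are integers. Hence $\ker\operatorname{res}$ and $T_Y\cap\ker\operatorname{res}$ are spanned by elements of $d\log G$ and $d\log G_Y$ respectively. We can therefore choose $g_1,\dots,g_d\in G_Y$, $g_{d+1},\dots,g_n\in G$ and an index set $\Lambda$ such that:

- the $d\log g_j$ form a basis of $T$;
- the residues with $j\in\Lambda$ form a basis of the target, and exactly $d_{\rm mix}(p)$ of these indices satisfy $j\le d$;
- the other residues vanish.

For $j\notin\Lambda$, replace $g_j$ by a power of itself times a power of $q$, so that it has order zero along every essential component through $p$.

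For $j\le d$, the function $g_j$ is a ratio of sections of a fixed multiple of $e$. For $j>d$, it is a ratio of sections of a fixed relatively ample bundle. Since $J^n\asymp\sigma^d$, we obtain a frame on $X_q$ with
$$t_j=\begin{cases}\sigma&j\le d,\\1&j>d,\end{cases}\qquad\ell_j=\begin{cases}\sigma&j\in\Lambda,\\1&j\notin\Lambda.\end{cases}\tag{A.3}$$
Denote its function (3.4) by $M_p$. Near $p$, the form $\mathrm{vol}_{\log}$ is comparable to the pullback of Lebesgue measure by $\xi$.

**Comparison of frames.** The number $d_{\rm mix}(p)+1$ is the rank of the matrix $(\operatorname{ord}_{E_i}f^*E'_a)$ with rows $i\in I(p)$. Adding a row raises the rank by 0 or 1. So when $I(p)$ is enlarged, neither $|\Lambda\cap\{j\le d\}|$ nor $|\Lambda\cap\{j>d\}|$ decreases. The product $(1+\lambda t\ell)(1+\lambda t/\ell)$ increases with $\ell\ge1$. Therefore
$$M_p\le M_{p'}\qquad\text{if }I(p)\subset I(p').\tag{A.4}$$

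**Fullness at maximal points.** Move a maximal $p$ within its stratum until no other boundary component passes through it. This changes neither $d_{\rm mix}(p)$ nor $M_p$.

The functions $q$ and $g_j$ with $j\in\Lambda$ are units times monomials, with an invertible matrix of exponents. We absorb the units into the $x_i$, and use the $\xi_j$ with $j\notin\Lambda$ as the remaining coordinates. On $X_q$, the $\operatorname{Re}\xi_j$ with $j\in\Lambda$ then range over a simplex of fixed shape and size $\asymp\sigma$. This simplex contains a cube of side $c\sigma$. Together with (A.2), this shows that the frame is full.

### A.3 The number of longest directions

**Lemma 5.** *The number $d_{\rm mix}(p)$ is the same at all maximal points.*

*Proof.* By (A.3), exactly $d_{\rm mix}(p)$ radii equal $\sigma$, and the others are at most $\sigma^{1/2}$. Lemma 2 applies to each full frame. So either $d_{\rm mix}(p)=0$ at all maximal points, or it is positive at all of them and $\operatorname{diam}X_q\asymp\sigma$.

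In the second case, choose a sequence along which $(X_q,\sigma^{-2}\omega,\mu)$ converges in the measured Gromov–Hausdorff sense to $(X_\infty,\mu_\infty)$. By the rectifiability and constant dimension theorems for Ricci limit spaces [23], there is a single integer $k$ such that, for almost every $x$,
$$0<\liminf_{\rho\to0}\frac{\mu_\infty(B(x,\rho))}{\rho^k}\le\limsup_{\rho\to0}\frac{\mu_\infty(B(x,\rho))}{\rho^k}<\infty.\tag{A.5}$$
Fix a maximal $p$ and write $l=d_{\rm mix}(p)$. We show that $l=k$.

*First, $k\le l$.* Cut the $l$ long sides of the unit cube $U$ into intervals of length $\rho$. By (3.6), two random points of the same box have mean distance $\lesssim\rho\sigma+\sigma^{1/2}$, after averaging over boxes. Each box has measure $\asymp\rho^l$. For large $\sigma$, Markov's inequality then gives $\mu(B(x,C\rho\sigma))\gtrsim\rho^l$ on a set of measure $\gtrsim1$, with constants independent of $\rho$. This passes to the limit after doubling $C$. Letting $\rho\to0$ and using (A.5) gives $k\le l$.

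*Second, $l\le k$.* Extend the $l$ long coordinates by truncation to a map $y:X_q\to[0,1]^l$. By (3.5), $\int|\nabla y|^2d\mu\lesssim\sigma^{-2}$. Cover $X_q$ by balls of radius $\rho\sigma$ centered on a maximal $\rho\sigma$-separated set. By Buser's inequality, outside a set of measure $O(C_1^{-2})$, the map $y$ is within $C_1\rho$ of its mean on each ball.

By (A.5), for small $\rho$ and then large $\sigma$, at most $C_\varepsilon\rho^{-k}$ of these balls cover all but measure $\varepsilon$. Fix $C_1$ large and $\varepsilon$ small. Then $y$ maps half of $U$ into a set of Lebesgue measure $\lesssim\rho^{l-k}$. Fullness forces $\rho^{l-k}\gtrsim1$ as $\rho\to0$. Hence $l\le k$. ∎

### A.4 Proof of Theorem 2

Let $d_{\rm mix}$ be the common value in Lemma 5. At a maximal point, $d_{\rm mix}$ of the squared radii equal $\sigma^2$. Another
$$2(d-d_{\rm mix})+(d_{\rm cs}-d_{\rm mix})=n_1$$
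equal $\sigma$, and the rest are at most 1. For $\lambda\lesssim1$, the function $M_p$ is therefore comparable to (2.4). Lemma 2 gives the lower bound on $N$, the behavior of $\lambda_k$, and $\operatorname{diam}X_q\lesssim\sigma$.

For the upper bound, take the balls of (3.1) with $r^2=c_n/\lambda\gtrsim1$. By Bishop–Gromov, each $B(x_a,r)$ has measure $\gtrsim\sigma^{-2n}$.

Cover the central fiber by finitely many neighborhoods as in Section A.2. Discard those with $I(p)=\emptyset$. In the others, discard the part where some non-essential $|x_i|\le\sigma^{-N_0}$. For a large fixed $N_0$, the discarded measure is $o(\sigma^{-2n})$. Each ball therefore has measure $\gtrsim\sigma^{-2n}$ in the retained part of some neighborhood.

On that part, $|\operatorname{Re}\xi_j|\lesssim\sigma$ for $j\in\Lambda$ and $|\operatorname{Re}\xi_j|\lesssim\log\sigma$ for $j\notin\Lambda$. The map $\xi$ is a local biholomorphism there, and its degree is bounded by (3.3). By (A.2), the image of this part of the ball is an open set of Lebesgue measure $\gtrsim\sigma^{-2n}$.

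Apply Lemma 4 in each neighborhood, with $\delta=\sigma^{-C}$ and with $\ell_j$ enlarged to $C\sigma$ or $C\log\sigma$. The enlargement changes $M_p$ by at most a power of $\log\sigma$. Summing over the neighborhoods and using (A.4) and Lemma 5 gives
$$N(\lambda)\le P\lesssim M(\lambda)\,(\log\sigma)^C.\qquad∎$$
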